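# Rounds versus Communication for Vertex-Centric Connected Components in Map-Reduce

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many map-reduce rounds does it take to label the connected components of a graph $G=(V,E)$ if each round may move only $O(|V|+|E|)$ data? Write $d$ for the largest diameter of a component and $n$ for the largest number of nodes in one. Rastogi, Machanavajjhala, Chitnis and Das Sarma conjectured that $O(\log d)$ rounds are enough. The best published bound is $O(\log d+\log\log n)$, and it has been open whether the second term is needed.

We answer the question for vertex-centric algorithms, the class in which it was posed. In this class a node can write only to nodes whose address it has been given. With communication $\lambda(|V|+|E|)$ per round, the optimal number of rounds is
$$\Theta\big(\min\{d,\ \log d+\log\log_\lambda n\}\big).$$
The lower bound is unconditional and covers randomized algorithms. It charges nothing for computation, storage, or any data other than addresses. For deterministic algorithms that only compare identifiers, we prove the much larger bound $\Omega(\min\{d,\log n/\log(\lambda\log n)\})$. The question for the unrestricted MPC model remains open.

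## I. Introduction

How much communication must a connectivity algorithm spend to save rounds? Put $m=|V|+|E|$. Passing the smallest identifier along the edges takes $d$ rounds and $O(m)$ communication per round. Squaring the graph repeatedly takes about $\log d$ rounds, but its communication can be quadratic.

Rastogi et al. [15] placed both methods in one framework, in which nodes exchange sets of node identifiers. They conjectured that their Hash-to-Min algorithm has the advantages of both: $O(\log d)$ rounds for every ordering of the nodes, and $O(m)$ expected communication per round under a random ordering.

Andoni et al. [1] refuted the conjecture for Hash-to-Min, but that left its goal open for other algorithms. Behnezhad et al. [3] came within an additive $\log\log n$ of it. Removing this term is a known open problem [2], [5]. Liu and Tarjan [12] also raise the goal of $O(\log d)$ steps, in a model where a process can write only to processes it has heard of. To our knowledge, their $\Omega(\log d)$ is the only general lower bound in that model.

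We show that no algorithm of this kind reaches the goal, and we determine the whole trade-off. With communication $\lambda m$, plain label propagation is optimal up to a constant factor when $d\le\log\log_\lambda n$. For larger $d$, the bound of Behnezhad et al. is optimal. Finishing in $O(\log d)$ rounds for large $d$ requires $\lambda\ge n^{1/d^{O(1)}}$.

The proof starts from a regular graph of large girth and degree much larger than $\lambda$. An algorithm can afford to shortcut only a small fraction of its two-edge paths, so along most paths information moves one edge per round. This graph has large diameter, and the difficulty is to repair that without the algorithm noticing.

We consider the set of nodes that can influence a given node $v$ within $T$ rounds. This set may be huge, but we show that it contains no ball of radius $2T+2$. Joining all nodes outside it to a new hub brings the diameter down to $O(T)$ and changes nothing that $v$ sees.

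**Contributions and Outline:**

- We define vertex-centric algorithms and state the tight trade-off (Section III).
- We give Hash-to-Leader, a variant of the algorithm of [3] with a short analysis. It meets the bound for every outcome of its coins (Section IV).
- We prove the matching lower bound, our main contribution. For zero-error algorithms it holds with $|V|=n$, which rules out the conjecture of [15] for all hashing and merging functions. For bounded-error algorithms it holds with $|V|=2^{O(n)}$. The latter bound survives an all-knowing coordinator, provided each component must finish within a time set by its own diameter (Section V).
- We prove the larger bound for deterministic comparison-based algorithms, also with a coordinator (Section VI).

Section II reviews earlier work, and Section VII states what our results do not cover. Two longer proofs are in the Appendix.

## II. Related Work

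| Result | Rounds | Communication per round |
|---|---|---|
| Hash-Min [10], [15] | $O(d)$ | $O(m)$ |
| Hash-to-All [15] | $O(\log d)$ | up to $O(nm)$ |
| Hash-Greater-to-Min [15] | $O(\log n)$ | $O(m)$ |
| Behnezhad et al. [3] | $O(\log d+\log\log n)$ | $O(m)$ |
| Lower bound [12] | $\Omega(\log d)$ | any |
| **Theorem 3.2** | $\Theta(\min\{d,\log d+\log\log_\lambda n\})$ | $\lambda m$ |
| **Theorem 6.1** (comparison-based) | $\Omega(\min\{d,\log n/\log(\lambda\log n)\})$ | $\lambda m$ |

*Table I: Comparison with earlier bounds. In [3], $n$ denotes $|V|$.*

### A. Parallel Random Access Machine (PRAM)

Shiloach and Vishkin [17] find components in $O(\log n)$ time by hooking and shortcutting. Liu and Tarjan [12] analyze simpler algorithms built from these operations. Liu, Tarjan and Zhong [13] achieve $O(\log d+\log\log n)$ time with a linear number of processors.

### B. Map-reduce Model

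In the massively parallel computation (MPC) model with linear total memory, Andoni et al. [1] obtained $O(\log d\cdot\log\log n)$ rounds. Behnezhad et al. [3] turned the product into a sum, and Coy and Czumaj [5] derandomized their algorithm. Balliu et al. [2] achieve $O(\log d)$ rounds on forests.

The known MPC lower bound is $\Omega(\log d)$, and it assumes the one-versus-two-cycles conjecture [3], [5]. An unconditional superconstant bound against polynomially many machines would separate $\mathsf{NC}^1$ from $\mathsf P$ [16].

### C. Message Passing with Learned Addresses

Counting transmitted addresses goes back to the resource discovery model of Harchol-Balter, Leighton and Lewin [9]. Pregel programs [14] are commonly written in the same style. Haeupler and Malkhi [8] prove an $\Omega(\log\log n)$ bound for gossip with direct addressing. Their bound holds with unlimited communication and comes from the doubling of distances, so it is of the $\Omega(\log d)$ type.

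We borrow three ideas from distributed lower bounds:

- Graphs of large girth look like trees, as in Linial [11].
- A deterministic bound can yield a randomized one on exponentially larger inputs, as in Chang, Kopelowitz and Pettie [4].
- Comparisons cannot break an order symmetry, as in Frederickson and Lynch [7].

## III. Connected Components on Map-Reduce

Throughout, $\lambda\ge2$ and logarithms are to base 2. Quantities such as $\log\log_\lambda n$ are read as at least 1. The diameter of a graph is the largest diameter of a component.

### A. Vertex-Centric Algorithms

Each node has a distinct ID in $\{1,\dots,|V|^3\}$ and a finite string of private random bits. Together these form its *tag*. An *address* is a reference to a node, and its holder sees only that node's ID. All nodes have the same *public information*: $|V|$, the parameters $n,d,\lambda$, and possibly shared random bits.

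> **Algorithm 1: General vertex-centric algorithm**
>
> The state of $v$ starts as its tag, its own address, and the set of addresses of its neighbors. Each round has two parts.
>
> **Mapper for $v$.** Depending on its state, $v$ sends at most one message to each node whose address it holds. A message carries the address of $v$, any other addresses that $v$ holds, and an arbitrary bit string.
>
> **Reducer for $v$.** The node adds the messages it receives to its state, and outputs a label computed from that state.

The *communication* of a round is the number of addresses in its messages. The only restriction is that an address cannot be guessed or decoded from a bit string.

This contains the framework of [15], where the label of $v$ is the minimum of its cluster. It also contains the model of [12], since an edge process can be simulated by one of its ends. In the same way, a reducer keyed by a tuple of addresses can be simulated by the first node of the tuple.

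**Definition 3.1.** An algorithm *finds components in $T$ rounds with overhead $\lambda$* if the following hold on every graph whose components have at most $n$ nodes.

1. Each of the first $T$ rounds has expected communication at most $\lambda m$. The expectation is over the random bits and a uniformly random assignment of distinct IDs.
2. If the diameter is at most $d$, then after round $T$ two nodes have equal labels exactly when they are connected.

The algorithm is *zero-error* if (2) holds for all IDs and random bits. It is *bounded-error* if (2) holds with probability at least $2/3$.

The conjecture of [15] asks for a zero-error algorithm with $T=O(\log d)$ and $\lambda=O(1)$.

**Theorem 3.2 (Trade-off).** *There is a constant $\lambda_0$ such that for $\lambda\ge\lambda_0$ and $n>d\ge2$, the least number of rounds needed to find components with overhead $\lambda$ is*
$$\Theta\big(\min\{d,\ \log d+\log\log_\lambda n\}\big).$$
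*This holds for zero-error algorithms and for bounded-error algorithms.*

### B. Cones

In the analysis we also run algorithms on infinite graphs and with repeated IDs. To make these runs well defined, a node stays silent if its state could not arise on a legal input.

**Lemma 3.3 (Locality).** *After round $t$, a node holds only addresses of nodes within distance $2^t$. Its state is determined by the initial states of the nodes within distance $2^t-1$.*

*Proof.* Use induction on $t$. A node that writes to $v$ in round $t$ holds the address of $v$, so it lies within distance $2^{t-1}$ of $v$. ∎

**Definition 3.4 (Cone).** Fix a run, a time $T$ and a set $U$ of nodes. Put $W_T=U$. Let $W_{t-1}$ be the set of nodes that, after round $t-1$, hold the address of some node of $W_t$. The *cone* of $U$ at time $T$ is $W_0$.

Each node holds its own address, so $W_T\subseteq\dots\subseteq W_0$. By Lemma 3.3, the cone lies within distance $2^T-1$ of $U$.

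**Example 3.5.** Under label propagation with labels sent as bit strings, the cone of $v$ is the ball of radius $T$. Under Hash-to-All it is the ball of radius $2^T-1$.

Nodes outside the cone may behave quite differently in another run. The next lemma shows that they still cannot interfere.

**Lemma 3.6 (Cones determine states).** *Consider a second run with the same public information, possibly on another graph. Suppose every node of $W_0$ has the same initial state in both runs. Then for each $t\le T$, every node of $W_t$ has the same state after round $t$ in both runs.*

*Proof.* We prove this by induction together with the following statement, for $t<T$.

$(*_t)$ If in the second run $w$ holds the address of some $u\in W_{t+1}$ after round $t$, then it does so in the first run too. In particular, $w\in W_t$.

Statement $(*_0)$ holds because $u\in W_0$ has the same neighbors in both runs.

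Let $t\ge1$. Suppose a node holds an address from $W_t$ after round $t-1$ in either run. It lies in $W_{t-1}$, by the definition or by $(*_{t-1})$. It therefore sends the same messages in round $t$ of both runs. So the nodes of $W_t$ receive the same messages, which proves the claim about states.

For $(*_t)$, note that $u\in W_t$. If $w$ held the address of $u$ before round $t$, apply $(*_{t-1})$. Otherwise $w$ received it in round $t$ from a node that held it, and that node sends the same message in the first run. ∎

## IV. The Hash-to-Leader Algorithm

The levels, budgets and random leaders below come from [1], [3]. Our version lets a node promote itself when it finds no leader. As a result, only the communication depends on chance.

Let $b_0=\beta\ge4^{10}$ be a power of 4. Let $b_{i+1}$ be the largest power of 4 that is at most $b_i^{1.2}$. Then $b_{i+1}\ge b_i^{1.1}$.

Each node $v$ keeps four items:

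- a level, initially 0;
- a pointer $p(v)$, initially $v$;
- a representative $r(v)$, initially $v$;
- a set $A(v)$, initially empty and emptied whenever the level of $v$ changes.

We also keep an edge set $F$, initially $E$, with each edge stored at both ends. A node is *open* if $p(v)=v$, and *closed* otherwise. Only open nodes change level. A closed node always points to a node of higher level and never reopens.

> **Algorithm 2: Hash-to-Leader**
>
> Repeat the *phase* Hook, Expand, Hook, Hook, Hook, Label.
>
> **Hook.** Each $v$ finds an $F$-neighbor $u$ of highest level, and sets $p(v)=u$ if $u$ has a higher level than $p(v)$. Then each edge $\{u,v\}\in F$ becomes $\{p(u),p(v)\}$, with loops and duplicates dropped. Each $r(x)$ becomes $p(r(x))$.
>
> **Expand.** For all levels $i$ in parallel:
>
> 1. Each open node $w$ of level $i$ adds its $F$-neighbors of level $i$ to $A(w)$. If $|A(w)|\le b_i$, it inserts into $F$ every pair of these neighbors that it has not inserted before. Otherwise $w$ is *full*, and it invites $b_i$ members of $A(w)$.
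> 2. Each invited node that is open and of level $i$ flips one coin, and moves to level $i+1$ with probability $b_i^{-1/2}$.
> 3. Each full node $w$ looks among itself and its invitees for a node $u$ such that $p(u)$ has level above $i$. If there is one, the *target* of $w$ is $p(u)$. Otherwise $w$ moves to level $i+1$ and is its own target.
> 4. Each full or invited node that is still open and of level $i$ points to its own target or to that of an inviter.
>
> **Label.** Each $x$ sends its label, initially its ID, to $r(x)$ and to its neighbors in $G$. Each representative passes the smallest label of the nodes it represents to its $F$-neighbors. It then returns the smallest label it has seen to the nodes it represents. Each node keeps the smallest label it has seen.

All pointers, edges and labels stay within a component. Call $x$ and $y$ *joined* if $r(x)=r(y)$ or $\{r(x),r(y)\}\in F$. Write $h(x)$ for the level of $r(x)$.

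**Lemma 4.1.**

(a) *Joined nodes stay joined, and $h$ never decreases.*

(b) *If $x$ and $y$ are joined before a Hook, then afterwards $h(x)$ is at least the old value of $h(y)$.*

(c) *Suppose $x$ and $y$ are both joined to $z$ at the start of a phase, and let $i=\min\{h(x),h(y)\}$. At the end of the phase, either $x$ and $y$ are joined, or $h(x),h(y)>i$.*

*Proof.* Hook applies the same map $p$ to edges and to representatives. The level of $p(v)$ is at least that of $v$ and of every $F$-neighbor of $v$. Expand only inserts edges and raises the levels of nodes and pointers. This gives (a) and (b).

For (c), let $u,v,w$ be the representatives of $x,y,z$ after the first Hook. All three have level at least $i$. We may assume that they are distinct, so $w$ is adjacent to $u$ and to $v$.

Suppose that after Expand one of the three is closed or above level $i$. The next Hook leaves one of $h(x),h(y),h(z)$ above $i$. By (b), two more Hooks bring all three above $i$.

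Otherwise all three are open and of level $i$ after Expand. Then $w$ was not full, so it inserted $\{u,v\}$ in this step or an earlier one. Since $u$ and $v$ have always been open, no Hook has moved that edge. So $x$ and $y$ are joined. ∎

**Theorem 4.2 (Rounds).** *For all IDs and coin flips, every node is labeled with the smallest ID in its component after $O(\min\{d,\log d+\log\log_\beta n\})$ phases.*

*Proof.* Labels travel along the edges of $G$, so $d$ phases suffice. For the other bound we claim the following. If $x$ and $y$ are within distance $2^j$ in $G$, then after $t$ phases they are joined or $h(x),h(y)\ge t-j$.

The claim is clear if $t=0$ or $j=0$. Assume it for $t$ and all $j$. Let $j\ge1$, and take a node $z$ within distance $2^{j-1}$ of both $x$ and $y$. We may assume that $x$ and $y$ are not joined after $t$ phases, so $h(x),h(y)\ge t-j$.

If $z$ is joined to both, Lemma 4.1(c) gives the claim for $t+1$. Otherwise, say $z$ is not joined to $y$. Then $h(y),h(z)\ge t-j+1$. Also, either $h(x)\ge t-j+1$ or $x$ is joined to $z$. Lemma 4.1(b) now gives the claim.

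Let $L=O(\log\log_\beta n)$ be least with $b_L\ge n$. A node of level $L$ is never full, so no level exceeds $L$. After $\lceil\log d\rceil+L+1$ phases, any two connected nodes are therefore joined. The Label step then gives each of them the smallest ID of their component. ∎

**Theorem 4.3 (Communication).** *A phase takes $O(1)$ rounds, each with expected communication $O(|E|+\beta^2|V|)$.*

*Proof.* Let $n_i$ be the number of nodes that ever have level $i$. While open at level $i$, a node is full or invited in at most one Expand, because afterwards it is closed or at a higher level.

In that step its own coin promotes it with probability at most $b_i^{-1/2}$. It promotes itself only if $b_i$ fresh coins all fail, which has probability at most $e^{-\sqrt{b_i}}\le b_i^{-1/2}$. Hence $\mathbb E n_{i+1}\le2b_i^{-1/2}\,\mathbb E n_i$, and
$$b_{i+1}^2\,\mathbb E n_{i+1}\le2b_i^{-0.1}\,b_i^2\,\mathbb E n_i\le\tfrac12\,b_i^2\,\mathbb E n_i .$$

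At level $i$, a node inserts at most $b_i^2$ edges and sends at most $b_i$ invitations. So the expected number of insertions and invitations in the whole run is $O(\beta^2|V|)$. Hook never enlarges $F$. Every step consists of a constant number of exchanges, each costing $O(1)$ addresses per node, edge or invitation. ∎

## V. Lower Bounds

### A. Cones Are Thin

Erdős and Sachs [6] proved that for $k,g\ge3$ there is a $k$-regular graph of girth $g$ with at most $4\sum_{t=1}^{g-2}(k-1)^t\le k^g$ nodes. Given $T\ge1$ and $\lambda$, put
$$\Delta=\lceil256\,\lambda T^22^T\rceil .$$
Let $X$ be a $\Delta$-regular graph of girth $2^{T+4}$ with $s\le\Delta^{2^{T+4}}$ nodes. Since $\log\Delta\le13\,T\log\lambda$, we have $\log_\lambda s\le208\,T2^T$.

Both proofs below derive a contradiction from
$$4T+7\le d\qquad\text{and}\qquad s^2\le n. \tag{1}$$
If (1) fails, then $T=\Omega(\min\{d,\log\log_\lambda n\})$.

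Call a set of nodes of $X$ *dense* if every node of $X$ is within distance $2T+2$ of it.

**Lemma 5.1 (Thin cones).** *Fix the public information, and give the nodes of $X$ independent uniformly random tags. Suppose the first $T$ rounds on $X$ have expected total communication at most $8\lambda Ts\Delta$. Then for each node $v$, with probability at least $3/4$, the complement of the cone of $v$ at time $T$ is dense.*

The proof is in Appendix A.

### B. Zero-Error Algorithms

**Theorem 5.2.** *A zero-error algorithm with overhead $\lambda$ needs $\Omega(\min\{d,\log\log_\lambda n\})$ rounds, already on graphs with $|V|=n$.*

*Proof.* Assume (1). Let $G^*$ have $n$ nodes, consisting of $\lfloor(n-2)/s\rfloor\ge n/(2s)$ copies of $X$ and at least two isolated nodes $h_1,h_2$. Here $m\le n\Delta$.

By averaging, fix the shared bits so that the first $T$ rounds have expected total communication at most $\lambda Tn\Delta$. By symmetry, each copy accounts for at most $2\lambda Ts\Delta$ of this.

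Now draw the IDs independently instead. Within one copy they repeat with probability at most $s^2/n^3$, and otherwise they are distributed as before. A round on one copy never costs more than $s^3$. So the expected total for a copy rises by at most $Ts^5/n^3\le T$, and Lemma 5.1 applies.

Choose nodes $v_1,v_2$ in two copies $X_1,X_2$. With probability at least $1-\frac14-\frac14-\frac1n>0$, all IDs are distinct and both cones have dense complements. Fix such tags.

Form $G_0$ from $G^*$ as follows. Join $h_i$ to every node of $X_i$ outside the cone of $v_i$. Also join $h_2$ to every node outside $X_1\cup X_2\cup\{h_1,h_2\}$. Form $G_1$ by adding the edge $\{h_1,h_2\}$ to $G_0$. Every node is within distance $2T+3$ of a hub, so both graphs have diameter at most $4T+7\le d$.

The nodes of the two cones have the same initial states in $G^*$, $G_0$ and $G_1$. By Lemma 3.6, $v_1$ and $v_2$ output the same pair of labels on $G_0$ as on $G_1$. They are connected in exactly one of these graphs, so the algorithm errs. ∎

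### C. Bounded Error and Coordinators

Many algorithms use global counters or broadcast a seed. We model this by a *coordinator* that sees the graph, all tags and all shared bits, and adds a bit string to the public information. Since it can predict the whole run, we may assume that it speaks before the first round.

The next theorem asks that components of small diameter finish quickly even when other components are present. The algorithms of [3] and of Section IV both give this per-component guarantee.

**Theorem 5.3.** *Let $N\ge2^{6n}$, and let the coordinator broadcast at most $\sqrt N$ bits. Suppose that on every $N$-node graph whose components have at most $n$ nodes, both of the following hold with probability at least $1/2$ over the IDs and random bits:*

(i) *the first $T$ rounds have total communication at most $\lambda Tm$;*

(ii) *after round $T$, the components of diameter at most $d$ are labeled correctly.*

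*Then $T=\Omega(\min\{d,\log\log_\lambda n\})$.*

The proof is in Appendix B.

*Proof of Theorem 3.2.* For the upper bound, use Theorems 4.2 and 4.3 with $\beta=\Theta(\sqrt\lambda)$.

For the lower bound, take a bounded-error algorithm with overhead $\lambda$. By Markov's inequality it satisfies (i), with $6\lambda$ in place of $\lambda$, with probability at least $5/6$.

Components do not interact. So replacing those of diameter above $d$ by isolated nodes does not affect the others, and (ii) holds with probability at least $2/3$. Both conditions hold with probability at least $1/2$, and Theorem 5.3 gives $T=\Omega(\min\{d,\log\log_\lambda n\})$.

We also have $T=\Omega(\log d)$, as in [12]. Take two paths of $\lfloor(d-1)/2\rfloor$ edges, either separate or joined end to end. By Lemma 3.3, their far ends need $\Omega(\log d)$ rounds to notice the difference. Finally,
$$\min\{d,\log d+\log\log_\lambda n\}\le\log d+\min\{d,\log\log_\lambda n\}.\qquad ∎$$

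Single linkage clustering with a distance threshold is the components problem when every edge is shorter than the threshold. Our lower bounds therefore apply to it as well.

## VI. Comparison-Based Algorithms

A deterministic algorithm is *comparison-based* if IDs occur in states, messages and labels only as tokens that can be copied and compared. Hash-Min and the algorithms of [12] are of this kind.

Here we allow a coordinator to broadcast any number of bits, but no tokens. We also require nothing of the algorithm on graphs of large diameter.

**Theorem 6.1.** *Suppose that on every graph with $n$ nodes and diameter at most $d$, and for every ordering of the IDs, a comparison-based algorithm has communication at most $\lambda m$ per round and is correct after round $T$. Then*
$$T=\Omega\Big(\min\Big\{d,\ \frac{\log n}{\log(\lambda\log n)}\Big\}\Big).$$

*Proof.* Put $q=\lceil384\lambda T^2\rceil$ and $Q=q^{2T}$. It suffices to derive a contradiction from $4T+2\le d$ and $n\ge2^{T+6}Q$. Let $M=\lfloor(n-2)/2\rfloor$. Then $M\ge n/3$ and $M\ge2^{T+4}Q$.

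*The graph.* Let $H$ be the graph on $\mathbb Z$ that joins $x$ to $x\pm jq^i$ for $1\le j<q$ and $0\le i<2T$. Node $x$ has ID $x$.

Build $G$ from the subgraphs of $H$ induced by two disjoint intervals of $M$ integers. In each interval, *mark* every $Q$-th node, starting with the first, and join the marked nodes to a hub for that interval. Add an isolated node if $n$ is odd.

By base-$q$ expansion, every node of an interval is within $2T$ steps of a marked node. So $G$ has diameter at most $4T+2$. Also $m\le4Tqn$. Up to round $T$, the nodes of $G$ together hold at most
$$(2+\lambda T)\,m\le8\lambda T^2qn \tag{2}$$
addresses. Put $a=24\lambda T^2q$, so that $a\le q^2/16$.

*A symmetric run.* Run the algorithm on $H$ with the public information of the run on $G$. Translations preserve both $H$ and the order of the IDs. Hence after round $t$, node $x$ holds the addresses $x+A_t$ for some set $A_t$ that does not depend on $x$. Its cone at time $t$ is $x-(A_0+\dots+A_{t-1})$, which lies within $(2^t-1)Q$ of $x$ on the number line.

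Call a node of an interval *typical at time $t$* if it is more than $2^TQ$ from both ends and this cone contains no marked node. All nodes of that cone have the same initial state in $G$ as in $H$. By Lemma 3.6, a typical node has the same state after round $t$ in both runs.

*Most nodes are typical.* We show by induction on $t\le T$ that $|A_t|\le a$ and that at least half of each interval is typical at time $t$.

By the induction hypothesis, the cones at time $t$ have at most $a^T\le Q/16$ nodes. An interval has at most $2M/Q$ marked nodes, so at most $M/8$ of its nodes have a marked node in their cone. At most $2^{T+2}Q\le M/4$ of its nodes are near an end. So at least half of each interval is typical.

Thus at least $n/3$ nodes of $G$ hold $|A_t|$ addresses each. By (2), $|A_t|\le a$.

*The labels.* After round $T$, the labels of the typical nodes are translates of one label. If that label contains no token, typical nodes in different components have equal labels. If it contains a token, two typical nodes in the same component have different labels. Either way the algorithm errs. ∎

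For constant $\lambda$, Hash-Min is therefore optimal in this class up to a constant factor for all $d\le\log n/\log\log n$.

## VII. Conclusions and Future Work

For vertex-centric algorithms with communication $\lambda m$, finding connected components takes $\Theta(\min\{d,\log d+\log\log_\lambda n\})$ rounds. In particular, no algorithm of the kind proposed in [15] achieves $O(\log d)$ rounds with linear communication.

Our results leave three questions open.

1. We do not settle whether $O(\log d)$ rounds are possible in unrestricted MPC, where keys can be computed arithmetically and unrelated nodes can share a machine.
2. We do not cover randomized algorithms that have a coordinator and need to be fast only when *every* component has small diameter. Such an algorithm could learn that most nodes have finished and spend the freed communication on the rest.
3. The bounded-error lower bound is tight in the component size $n$, but its inputs have exponentially many components. In terms of $|V|$ alone, and for constant $\lambda$, it gives $\Omega(\min\{d,\log\log\log|V|\})$. The zero-error bound gives $\Omega(\min\{d,\log\log|V|\})$.

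## References

[1] A. Andoni, Z. Song, C. Stein, Z. Wang, P. Zhong. Parallel graph connectivity in log diameter rounds. *FOCS*, 2018.

[2] A. Balliu, R. Latypov, Y. Maus, D. Olivetti, J. Uitto. Optimal deterministic massively parallel connectivity on forests. *SODA*, 2023.

[3] S. Behnezhad, L. Dhulipala, H. Esfandiari, J. Łącki, V. Mirrokni. Near-optimal massively parallel graph connectivity. *FOCS*, 2019.

[4] Y.-J. Chang, T. Kopelowitz, S. Pettie. An exponential separation between randomized and deterministic complexity in the LOCAL model. *SIAM J. Comput.*, 2019.

[5] S. Coy, A. Czumaj. Deterministic massively parallel connectivity. *STOC*, 2022.

[6] P. Erdős, H. Sachs. Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl. *Wiss. Z. Univ. Halle*, 1963. See also G. Exoo, R. Jajcay, Dynamic cage survey, *Electron. J. Combin.*, DS16.

[7] G. Frederickson, N. Lynch. Electing a leader in a synchronous ring. *J. ACM*, 1987.

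[8] B. Haeupler, D. Malkhi. Optimal gossip with direct addressing. *PODC*, 2014.

[9] M. Harchol-Balter, T. Leighton, D. Lewin. Resource discovery in distributed networks. *PODC*, 1999.

[10] U Kang, C. Tsourakakis, C. Faloutsos. PEGASUS: A peta-scale graph mining system. *ICDM*, 2009.

[11] N. Linial. Locality in distributed graph algorithms. *SIAM J. Comput.*, 1992.

[12] S. C. Liu, R. E. Tarjan. Simple concurrent connected components algorithms. *ACM Trans. Parallel Comput.*, 2022.

[13] S. C. Liu, R. E. Tarjan, P. Zhong. Connected components on a PRAM in log diameter time. *SPAA*, 2020.

[14] G. Malewicz et al. Pregel: A system for large-scale graph processing. *SIGMOD*, 2010.

[15] V. Rastogi, A. Machanavajjhala, L. Chitnis, A. Das Sarma. Finding connected components in map-reduce in logarithmic rounds. *ICDE*, 2013. arXiv:1203.5387.

[16] T. Roughgarden, S. Vassilvitskii, J. R. Wang. Shuffles and circuits (on lower bounds for modern parallel computation). *J. ACM*, 2018.

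[17] Y. Shiloach, U. Vishkin. An $O(\log n)$ parallel connectivity algorithm. *J. Algorithms*, 1982.

## Appendix

### A. Proof of Lemma 5.1

We must show that, with probability at least $3/4$, every node of $X$ is within distance $2T+2$ of a node outside the cone of $v$.

**Few two-edge paths are shortcut.** A *link* is a pair $(w,u)$ such that $w$ holds the address of $u$ after round $T$. Its ends are within distance $2^T$, so by the girth they have a unique shortest path. The link *covers* the two-edge subpaths of that path, of which there are at most $2^T$.

A link that covers something was not present initially, so it accounts for at least one transmitted address. The graph $X$ has $s\binom\Delta2\ge s\Delta^2/4$ two-edge paths.

By Lemma 3.3, whether a two-edge path is covered depends only on the tags within distance $2^{T+1}$ of its middle node. These balls are trees, and an isomorphism between them carries any two-edge path to any other. So all two-edge paths are covered with the same probability $p$, and
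$$p\le\frac{8\lambda Ts\Delta\cdot2^T}{s\Delta^2/4}=\frac{32\lambda T2^T}{\Delta}\le\frac1{8T}.$$

The ball of radius $2^{T+2}$ around $v$ is also a tree. Its tags determine the cone of $v$, and it contains every node within distance $2T+2$ of the cone. We may therefore work on the infinite $\Delta$-regular tree with independent tags. The covering probability there is still $p$.

**Clear paths.** Put $k=2T+2$, and consider a path $w_0,w_1,\dots,w_k$. Let the *zone* $Z_j$ be the set of nodes whose nearest node on the path is $w_j$.

Call the path *clear* if none of its $2T+1$ two-edge subpaths is covered. A fixed path is clear with probability at least $1-(2T+1)/(8T)\ge1/2$. If it is clear, then up to round $T$ a node of $Z_j$ holds only addresses from $Z_{j-1}\cup Z_j\cup Z_{j+1}$.

**Claim.** *Suppose the path is clear under one assignment of tags. Under any second assignment that agrees with the first outside $Z_0$, the node $w_k$ is not in the cone of any node of $Z_0$.*

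*Proof.* Let $U$ be the union of the zones $Z_j$ with $j\ge T+2$. In the first run, each step in the construction of a cone advances by at most one zone. So the cone of $U$ avoids $Z_0\cup Z_1$.

The nodes of this cone and their neighbors lie outside $Z_0$. Hence the nodes of the cone have the same initial states in both runs. By Lemma 3.6, the nodes of $U$ have the same states in both runs at all times up to $T$.

In the second run, then, a node of $Z_j$ with $j\ge T+2$ holds no address from a zone below $j-1$.

Now construct the cone of a node of $Z_0$ in the second run. If $W_t$ lies in the zones up to $i$, where $i\ge T+1$, then $W_{t-1}$ lies in the zones up to $i+1$. Starting with $i=T+1$, we find that $W_0$ lies in the zones up to $2T+1<k$. ∎

**Every node has a way out.** Nodes farther than $2^T-1$ from $v$ are themselves outside the cone. Let $u$ be one of the at most $\Delta^{2^T}$ other nodes.

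At least $\Delta-1$ neighbors $b$ of $u$ do not lie on the path from $u$ to $v$. For each such $b$, fix a path $w_0,\dots,w_k$ with $w_0=u$ and $w_1=b$. Then $v\in Z_0$, and the nodes outside $Z_0$ form the branch of the tree that begins at $b$.

Let $\mathcal E_b$ be the event that the tags in this branch can be extended to an assignment under which the path is clear. It contains the event that the path is clear, so it has probability at least $1/2$. It depends only on the tags in the branch. The branches are disjoint, so the events $\mathcal E_b$ are independent.

If some $\mathcal E_b$ occurs, the Claim shows that $u$ is at distance $k$ from a node outside the cone of $v$. Hence the complement of the cone fails to be dense with probability at most
$$\Delta^{2^T}\,2^{-(\Delta-1)}.$$

Put $y=256\lambda T^2$. Then $\Delta\ge y2^T$ and $\log\Delta\le T+\log y+1\le y/2$. So $2^T\log\Delta\le\Delta/2$, and the failure probability is at most $2^{1-\Delta/2}\le1/4$. ∎

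### B. Proof of Theorem 5.3

Assume (1), so that in particular $2s+2\le n$. We give a distribution of graphs on which (i) and (ii) hold together with probability below $1/2$.

**The input.** Split the $N$ nodes into $r=\lfloor N/(3s+2)\rfloor$ groups, leaving the remainder isolated. Then $N\le4rs$. Build the groups independently. Each consists of:

- a *bare* copy of $X$;
- two further copies $X_1,X_2$, with distinguished nodes $v_1,v_2$;
- hubs $h_1,h_2$, where $h_i$ is joined to a dense subset $S_i$ of $X_i$, chosen uniformly and independently among all dense subsets;
- the edge $\{h_1,h_2\}$, present with probability $1/2$.

Every component has at most $n$ nodes. Those containing a hub have diameter at most $4T+7\le d$.

We have $m\le N\Delta$. So (i) implies that the bare copies together have total communication at most $4\lambda Trs\Delta$.

Fix the shared bits, and draw the tags independently for now. Also fix a broadcast string $\tau$, whether or not the coordinator would send it. With these fixed, the runs on different groups are independent. Let $\mu$ be the expected total communication of the first $T$ rounds on a bare copy.

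**Case 1: $\mu>8\lambda Ts\Delta$.** The totals on the $r$ bare copies are independent and lie in $[0,Ts^3]$. Condition (i) requires their average to fall at least $4\lambda Ts\Delta$ below its mean. By Hoeffding's inequality, this has probability at most
$$\exp\!\big(-2r(4\lambda\Delta/s^2)^2\big)\le\exp(-r/s^4).$$

**Case 2: $\mu\le8\lambda Ts\Delta$.** Consider one group, and compute the cones of $v_1$ and $v_2$ as if the hubs were absent. By Lemma 5.1, both complements are dense with probability at least $(3/4)^2>1/2$.

Given this, the two complements equal $S_1$ and $S_2$ with probability at least $4^{-s}$. In that event, Lemma 3.6 shows that the labels of $v_1$ and $v_2$ do not depend on the edge $\{h_1,h_2\}$. They are then wrong with probability $1/2$.

So each group independently violates (ii) with probability at least $4^{-s-1}$. Hence (ii) holds with probability at most $\exp(-r4^{-s-1})$.

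**Combining the cases.** We have $s^4\le4^{s+1}\le2^n$ and $r\ge N/(4s)\ge N/2^n$. In either case, the run with $\tau$ satisfies both (i) and (ii) with probability at most
$$\exp(-N/4^n)\le\exp(-N^{2/3}).$$

There are fewer than $2^{\sqrt N+1}$ broadcast strings. The probability that any of them gives a run satisfying both conditions is therefore below $1/8$.

The IDs are all distinct with probability at least $1/2$, and conditioning on this at most doubles the bound. Averaging over the shared bits, some graph in the support of the distribution has success probability below $1/4$. This contradicts the hypothesis of the theorem. ∎
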